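\documentclass{article}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{ytableau}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eig}{\operatorname{eig}}
\newcommand{\cyc}{\operatorname{cyc}}
\newcommand{\Poiss}{\operatorname{Poiss}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dtv}{d_{\mathrm{T.V.}}}
\newcommand{\tmix}{t_{\mathrm{mix}}}

\title{Cutoff and limit profiles for Jucys--Murphy shuffles\\ with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

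\begin{document}
\maketitle

\begin{abstract}
We study the shuffles of $n$ cards driven by an arbitrary nonnegative combination of Jucys--Murphy elements, with holding probability at least $1/n$. We give a formula for the total variation distance to uniformity in terms of the eigenvalues of a single card. Its error tends to zero uniformly in the weights and in time. It follows that these shuffles have cutoff exactly when the product of the spectral gap and the mixing time diverges. For the $k$--star transpositions we find the limit profile in every regime of $k$. This disproves a conjecture of Arfaee and Nestoridi, and reveals a transition from a Poisson profile to a Gumbel profile at $n-k\sim n\log\log n/\log n$. We also find the window and the limit profile of the one--sided transposition shuffle and of its biased versions.
\end{abstract}

\section{Introduction}

The two classical transposition shuffles are now understood in great detail. Random transpositions have cutoff at $\frac12 n\log n$ by the work of Diaconis and Shahshahani \cite{DS}, and star transpositions have cutoff at $n\log n$ by the work of Diaconis \cite{Dia}. Their common limit profile was found by Teyssier \cite{Tey} and Nestoridi \cite{Nes}, respectively. Jain and Sawhney \cite{JS}, and then Jain and Nestoridi \cite{JN}, described the whole law of these two decks inside the cutoff window. Profiles are also known for a large class of conjugacy invariant walks \cite{Tey26}. Both classical shuffles are combinations of Jucys--Murphy elements, and so are the one--sided transpositions of Bate, Connor and Matheau-Raven \cite{BCM} and the $k$--star transpositions of Arfaee and Nestoridi \cite{AN}. In this paper we treat all such combinations at once.

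Write $[n]=\{1,\dots,n\}$, and let $J_j=\sum_{i<j}(i\,j)$ be the $j$-th Jucys--Murphy element of $\R[S_n]$. By \emph{weights} we mean numbers $w_2,\dots,w_n\ge0$ with $w_n>0$ and
\[
p:=1-\sum_{j=2}^n(j-1)w_j\ \ge\ \frac1n .
\]
They define the probability measure
\begin{equation}\label{P}
P=p\cdot\id+\sum_{j=2}^n w_jJ_j .
\end{equation}
The law of the deck after $t$ steps is $P^t$. We set $d(t)=\dtv(P^t,U)$, where $U$ is the uniform measure on $S_n$. The shuffles $P_E$ of \cite{AN} are those for which $p=1/n$ and $w$ is a multiple of the indicator of a set $E$. They are diagonalized there for every $E$, and their mixing is studied for $E=\{n-k+1,\dots,n\}$, which is the $k$--star shuffle.

Our results are expressed through the quantities
\begin{equation}\label{theta}
W_j=\sum_{l>j}w_l,\qquad \theta_j=jw_j+W_j,\qquad u_j=u_j(t)=e^{-t\theta_j},\qquad Z(t)=\sum_{j=2}^nu_j(t).
\end{equation}
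The numbers $1-\theta_2,\dots,1-\theta_n$ are the nontrivial eigenvalues of the motion of one card. One may think of $u_j$ as the probability that position $j$ has not yet been touched. Define a measure $\nu_t$ on $S_n$ as follows. Form a random set by including each $j\in\{2,\dots,n\}$ independently with probability $u_j$, and then choose a uniform permutation among those that fix this set pointwise.

\begin{theorem}\label{T-law}
For every $B\ge1$,
\[
\lim_{n\to\infty}\ \sup\ \dtv(P^t,\nu_t)=0,
\]
where the supremum is over all weights and all integers $t\geq 0$ with $Z(t)\le B$.
\end{theorem}

The idea of comparing a shuffle with a permutation that has planted fixed points is due to Jain and Sawhney. For random and for star transpositions, Theorem \ref{T-law} is contained in \cite{JS} and \cite{JN}, with polynomial error rates. For general weights it leads to a formula for the distance at all times. Let
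\[
\widetilde d(t)=\dtv\Big(\bigotimes_{j=2}^n\Ber\big(\tfrac1n+(1-\tfrac1n)u_j(t)\big),\ \bigotimes_{j=2}^n\Ber\big(\tfrac1n\big)\Big).
\]

\begin{theorem}\label{T-dist}
We have $\displaystyle\lim_{n\to\infty}\ \sup_{w}\ \sup_{t\ge0}\ |d(t)-\widetilde d(t)|=0$.
\end{theorem}

The spectral gap of $P$ is $\gamma=\min_{j\ge2}\theta_j$ (see Lemma \ref{L-eig}). Let $\tmix=\min\{t:d(t)\le1/4\}$, and let $t_*$ be the real solution of $Z(t_*)=1$. Times are rounded down whenever they appear as an argument of $d$.

\begin{theorem}\label{T-cutoff}
For any choice of weights for each $n$, the following are equivalent: the shuffle has total variation cutoff; $\gamma\,\tmix\to\infty$; $\gamma\, t_*\to\infty$. When they hold,
\[
\lim_{c\to\infty}\limsup_{n\to\infty}d(t_*+c/\gamma)=0\quad\text{and}\quad\lim_{c\to-\infty}\liminf_{n\to\infty}d(t_*+c/\gamma)=1 .
\]
\end{theorem}

In particular, this decides the question of cutoff for every $P_E$. The shuffles \eqref{P} are the interchange processes on the quasi--complete graphs of Alon and Kozma \cite{AK}. Alon \cite{Alon} recently proved eigenvalue comparisons for these graphs, as well as the bound $O(\gamma^{-1}\log^2n)$ on the continuous--time mixing time for every weighted graph. Those estimates lose at least a constant factor, so they do not address cutoff.

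We next specialize to the $k$--star transpositions, where $k=k(n)$. Put $\tau=\frac{2n-(k+1)}{2(n-1)}\,n$.

\begin{theorem}\label{T-star}
Consider the $k$--star transpositions, and fix $c\in\R$.
\begin{enumerate}[label=(\roman*)]
\item If $k/n\to\alpha\in[0,1)$, then
\[
d\big(\tau(\log n+c)\big)\to\dtv\Big(\Poiss\big((1-\alpha)(1+e^{-c})\big),\ \Poiss(1-\alpha)\Big).
\]
\item Suppose that $k/n\to1$ and that $\log(n-k)-\frac kn\log n\to\Delta\in[-\infty,\infty]$, where $\log0=-\infty$. Let $s_n=\max\{\log(n-k),\frac kn\log n\}$, $a=e^{-c}\min\{1,e^{\Delta}\}$ and $b=e^{-c}\min\{1,e^{-\Delta}\}$. Then, with $N\sim\Poiss(1)$,
\[
d\big(\tau(s_n+c)\big)\to\E\big(1-e^{-a-b}(1+b)^N\big)_+ .
\]
The limit is $\dtv(\Poiss(1+e^{-c}),\Poiss(1))$ if $\Delta=-\infty$, and it is $1-e^{-e^{-c}}$ if $\Delta=\infty$.
\end{enumerate}
\end{theorem}

Every sequence $k(n)$ has a subsequence covered by (i) or (ii). Finite values of $\Delta$ occur when $n-k=\frac{n}{\log n}(\log\log n-\log\log\log n+O(1))$.

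The case $\alpha=0$ is due to Arfaee and Nestoridi \cite[Theorem 1.4]{AN}. For $0<\alpha<1$ they conjectured the profile $\dtv(\Poiss(1+(1-\alpha)e^{-c}),\Poiss(1))$ \cite[Conjecture 1.5]{AN}. Part (i) disproves this for every such $\alpha$. The reason is that the untouched cards lie in the first $n-k$ positions, so counting fixed points only there gives a better test. Part (ii) shows that their statements for $k/n\to1$ need an amendment. The profile in \cite[Theorem 1.4]{AN} holds at their centering exactly when $n-k=o(n/\log n)$, and the window in \cite[Theorem 1.3]{AN} must be recentered when $n/\log n\ll n-k\ll n$. Their cutoff time is correct to first order in all cases. Remark \ref{R-compare} gives the details.

Our second application is the one--sided transposition shuffle with bias $\kappa\in\R$. It chooses $j\in[n]$ with probability $j^\kappa/N_\kappa$, where $N_\kappa=\sum_{l\le n}l^\kappa$, and swaps position $j$ with a uniform position in $[j]$. Bate, Connor and Matheau-Raven \cite{BCM} proved cutoff for these shuffles. For $\kappa=0$ their bounds place the transition between $n\log n-n\log\log n-O(n)$ and $n\log n+O(n)$.

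\begin{theorem}\label{T-one}
Fix $\kappa\neq1$ and $c\in\R$. For the one--sided transposition shuffle with bias $\kappa$,
\begin{align*}
d\Big(\frac{N_\kappa}{n^\kappa}\big(\log n-\log\log n+c\big)\Big)&\to1-\exp\Big(-\frac{e^{-c}}{1-\kappa}\Big)&&\text{if }\kappa<1,\\
d\Big(\frac{N_\kappa}{N_{\kappa-1}}\big(\log n-\tfrac1\kappa\log\log n+c\big)\Big)&\to1-\exp\Big(-\frac{\Gamma(1+1/\kappa)}{(\kappa-1)^{1/\kappa}}\,e^{-c}\Big)&&\text{if }\kappa>1.
\end{align*}
In particular, for $\kappa=0$ we have $d(n\log n-n\log\log n+cn)\to1-e^{-e^{-c}}$.
\end{theorem}

As in Teyssier's work \cite{Tey}, we reduce the problem to the representations with boundedly many boxes below the first row. In \cite{AN,JN,JS,Nes,Tey} the other representations are discarded by an $\ell_2$ estimate. This is not available in our generality, since the $\ell_2$ distance can diverge throughout the cutoff window. We use two other tools. The first is an $\ell_1$ bound on each eigenprojection that does not depend on $n$ (Lemma \ref{L-l1}). The second is a bound on the density of the shuffle after a short initial period (Lemma \ref{L-burn}).

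Section \ref{prel} collects the background from representation theory. Section \ref{eigen} describes the eigenvalues and proves the $\ell_1$ bound, and Section \ref{bound} estimates the eigenvalues. Section \ref{upper} bounds the contribution of the tableaux with many boxes below the first row. Section \ref{main} evaluates what remains and proves Theorem \ref{T-law}. Theorems \ref{T-dist} and \ref{T-cutoff} are proved in Section \ref{lower}, and Theorems \ref{T-star} and \ref{T-one} in Section \ref{lp}.

\section{Preliminaries}\label{prel}

We write $(n)_m=n(n-1)\cdots(n-m+1)$. For a family $(x_j)$ and a set $A$ of indices, we write $x_A=\prod_{j\in A}x_j$. If the $x_j$ are nonnegative, then $\sum_{|A|=m}x_A\le(\sum_jx_j)^m/m!$.

\subsection{Representation theory of the symmetric group}

For $\lambda\vdash n$, let $SYT(\lambda)$ be the set of standard Young tableaux of shape $\lambda$, let $d_\lambda=|SYT(\lambda)|$, and let $\lambda^*=(\lambda_2,\lambda_3,\dots)$. All tableaux below are standard. We denote the transpose of $T$ by $T'$ and its restriction to the entries $1,\dots,j$ by $T^{(j)}$. The content $c_T(j)$ is the column index minus the row index of the box containing $j$.

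\begin{definition}
Let $A(T)\subseteq\{2,\dots,n\}$ be the set of entries of $T$ below the first row. The \emph{level} of $T$, and of its shape $\lambda$, is $m(T)=|A(T)|=n-\lambda_1$.
\end{definition}

\begin{example}
The tableau
\[
T=\ytableausetup{centertableaux}
\begin{ytableau}1&2&4&7\\3&6\\5\end{ytableau}
\]
has $A(T)=\{3,5,6\}$, level $3$, and $\lambda^*=(2,1)$.
\end{example}

A tableau is determined by $A(T)$ and by the relative order of its entries below the first row. Hence at most $d_{\lambda^*}$ tableaux of shape $\lambda$ share a given set $A(T)$. If $\lambda$ has level $m$, then every $m$--subset of $\{m+1,\dots,n\}$ occurs as such a set. Therefore
\begin{equation}\label{dim}
\binom{n-m}{m}\le d_\lambda\le\binom nm d_{\lambda^*}.
\end{equation}

Let $(\rho_\lambda,V^\lambda)$ be the irreducible representation indexed by $\lambda$, realized by real orthogonal matrices. For $A\subseteq[n]$, let $U_A$ be the uniform measure on the permutations that fix $A$ pointwise. The following facts are classical. See \cite{OV} for (i) and (ii), and \cite{FH} for (iii) and (iv).

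\begin{lemma}\label{L-rep}\leavevmode
\begin{enumerate}[label=(\roman*)]
\item $V^\lambda$ has an orthonormal basis $(v_T)_{T\in SYT(\lambda)}$ with $J_jv_T=c_T(j)v_T$. The corresponding matrix units of $\R[S_n]$ are
\[
e_{T,R}=\frac{d_\lambda}{n!}\sum_{\sigma\in S_n}\langle\sigma v_R,v_T\rangle\,\sigma,\qquad T,R\in SYT(\lambda).
\]
The elements $e_T=e_{T,T}$ are orthogonal idempotents with sum $\id$, and $e_{T'}(\sigma)=\operatorname{sgn}(\sigma)e_T(\sigma)$. If $R$ has $j\le n$ boxes, then $e_R=\sum_{T:\,T^{(j)}=R}e_T$.
\item (Branching rule.) The restriction of $V^\lambda$ to $S_{n-1}$ is the direct sum of the $V^\mu$, where $\mu$ is $\lambda$ with one box removed. Consequently, if $|A|=m$, the orthogonal projection $\rho_\lambda(U_A)$ is zero when $\lambda_1<n-m$ and has rank $d_{\lambda^*}$ when $\lambda_1=n-m$.
\item (Pieri's rule.) For $\mu\vdash m$, the representation of $S_n$ induced from the representation $V^\mu\otimes\mathrm{triv}$ of $S_m\times S_{n-m}$ is the direct sum, without multiplicity, of the $V^\zeta$ with $\zeta\vdash n$ and $\zeta_1\ge\mu_1\ge\zeta_2\ge\mu_2\ge\cdots$.
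\item (Schur--Weyl duality.) If $\cyc(\sigma)$ is the number of cycles of $\sigma$, then
\[
2^{\cyc(\sigma)}=\sum_{0\le m\le n/2}(n-2m+1)\operatorname{Tr}\rho_{(n-m,m)}(\sigma).
\]
\end{enumerate}
\end{lemma}

\subsection{The $\ell_1$ and $\ell_2$ norms}

We identify $x\in\R[S_n]$ with its coefficient function and use the norms $\|x\|_1$, $\|x\|_2$, $\|x\|_\infty$ for the counting measure. Then $\|xy\|_1\le\|x\|_1\|y\|_1$, and $\|x\|_1=\E|n!\,x(\sigma)|$ for uniform $\sigma$. Plancherel's formula reads
\begin{equation}\label{planch}
n!\,\|x\|_2^2=\sum_{\lambda\vdash n}d_\lambda\|\rho_\lambda(x)\|_{HS}^2 .
\end{equation}
Together with the Cauchy--Schwarz inequality, it shows that if $\|x\|_1\le1$, then for any real numbers $y_T$,
\begin{equation}\label{l2}
\Big\|x\sum_Ty_Te_T\Big\|_1\le\sqrt{n!}\,\|x\|_2\max_T|y_T|\le\big(n!\,\|x\|_\infty\big)^{1/2}\max_T|y_T| .
\end{equation}

\section{The eigenvalues and their projections}\label{eigen}

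By Lemma \ref{L-rep}(i),
\[
P^t=\sum_T\eig(T)^te_T,\qquad \eig(T)=1-\Theta_T,\qquad \Theta_T=\sum_{j=2}^nw_j\big(j-1-c_T(j)\big).
\]
This diagonalization is well known \cite{AK,AN,BCM}. We rewrite it so that only the entries below the first row appear.

\begin{lemma}\label{L-eig}
Let $T$ have level $m$. There are numbers $r_j$ with $\max\{0,j-2m\}\le r_j\le j$ such that
\begin{equation}\label{Theta}
\Theta_T=\sum_{j\in A(T)}(W_j+r_jw_j).
\end{equation}
The minimum of $\Theta_T$ over the tableaux of positive level is $\gamma$. Moreover,
\begin{equation}\label{neg}
|\eig(T)|^t\le e^{-t\Theta_T}+e^{-2pt}e^{-t\Theta_{T'}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $a_j=|A(T)\cap[j-1]|$ and $r_j=j-1-a_j-c_T(j)$. The first row of $T^{(j-1)}$ has $j-1-a_j$ boxes. So $r_j=0$ for $j\notin A(T)$, and $r_j\ge0$ for all $j$. Since $\sum_jw_ja_j=\sum_{j\in A(T)}W_j$, we get \eqref{Theta}. If $j\in A(T)$, then $j$ lies in one of the rows $2,\dots,a_j+2$ and one of the columns $1,\dots,a_j+1$. Thus $-a_j-1\le c_T(j)\le a_j-1$, which gives $j-2a_j\le r_j\le j$.

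For $j=\min A(T)$ we have $r_j=j$. Hence $\Theta_T\ge\theta_j$, with equality when $A(T)=\{j\}$.

If $\eig(T)\ge0$, then $\eig(T)\le e^{-\Theta_T}$. Otherwise we use $\eig(T)+\eig(T')=2p$ to get $|\eig(T)|=1-\Theta_{T'}-2p\le e^{-2p-\Theta_{T'}}$.
\end{proof}

The Cauchy--Schwarz inequality gives $\|e_T\|_1\le\sqrt{d_\lambda}$, which is of order $n^{m/2}$ at a fixed level $m$. The next lemma removes the dependence on $n$. Its proof builds the eigenvectors one box at a time, in the spirit of the lifting method of \cite{BCM,DiS}, and keeps track of their $\ell_1$ size.

\begin{lemma}\label{L-l1}
If $\lambda$ has level $m$ and $T,R\in SYT(\lambda)$, then $\|e_{T,R}\|_1\le16^m\sqrt{d_{\lambda^*}}$.
\end{lemma}

\begin{proof}
Let $H^\lambda$ be the representation of $S_n$ induced from the representation $V^{\lambda^*}\otimes\mathrm{triv}$ of $S_m\times S_{n-m}$. It is an orthogonal sum of fibers $H_C$, indexed by the $m$--subsets $C$ of $[n]$. A permutation $\sigma$ maps $H_C$ isometrically onto $H_{\sigma C}$, and the stabilizer of $C$ acts on $H_C$ as $V^{\lambda^*}\otimes\mathrm{triv}$. For $v=\sum_Cv_C$ with $v_C\in H_C$, put
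\[
|v|_*=\sum_C\|v_C\| .
\]
This norm is invariant under $S_n$. By Pieri's rule, $V^\lambda$ occurs exactly once in $H^\lambda$, and every constituent $V^\zeta$ of $H^\lambda$ satisfies
\begin{equation}\label{interlace}
\zeta_i\le\lambda_i\quad\text{for all }i\ge2 .
\end{equation}
We claim that the vectors of the line $e_TH^\lambda$ satisfy
\begin{equation}\label{claim}
|v|_*\le4^m\|v\| .
\end{equation}
We use induction on $n$. If $m=0$, there is only one fiber. If $n\le4m$, then $|v|_*\le\binom nm^{1/2}\|v\|\le4^m\|v\|$. So assume $n>4m>0$, and let $\mu$ be the shape of $T^{(n-1)}$.

\emph{Case 1: $n$ is in the first row of $T$.} The fibers with $n\notin C$ form a copy of the $S_{n-1}$--representation $H^\mu$. Let $y\ne0$ lie in $e_{T^{(n-1)}}H^\mu$. Then $y$ is the sum of the vectors $e_Sy$ over the one--box extensions $S$ of $T^{(n-1)}$. By \eqref{interlace}, only $S=T$ contributes. So $y$ spans $e_TH^\lambda$, and \eqref{claim} follows from the induction hypothesis.

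\emph{Case 2: $n\in A(T)$.} The fibers with $n\in C$ form the $S_{n-1}$--representation induced from the restriction of $V^{\lambda^*}\otimes\mathrm{triv}$ to $S_{m-1}\times S_{n-m}$. By the branching rule it contains an isometric copy of $H^\mu$, in which the fiber over $C$ lies in $H_{C\cup\{n\}}$. Let $y\neq0$ lie in $e_{T^{(n-1)}}H^\mu$, so that $|y|_*\le4^{m-1}\|y\|$. By \eqref{interlace}, at most two extensions of $T^{(n-1)}$ contribute to $y$. One is $T$. The other has $n$ in the first row, with content $n-m$. Therefore
\[
v=(n-m-J_n)\,y\in e_TH^\lambda,\qquad |v|_*\le2n\,|y|_* .
\]
If $n\in C$ and $i\notin C$, then $(i\,n)$ maps $H_C$ to a fiber on which $y$ vanishes. Hence
\[
\langle J_ny,y\rangle=\sum_{C\ni n}\ \sum_{i\in C\setminus\{n\}}\langle(i\,n)y_C,y_C\rangle\le(m-1)\|y\|^2 .
\]
It follows that $\|v\|\,\|y\|\ge\langle v,y\rangle\ge(n-2m+1)\|y\|^2\ge\frac n2\|y\|^2$. So $v\ne0$ and $|v|_*/\|v\|\le4\,|y|_*/\|y\|$, which proves \eqref{claim}.

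Now realize $v_R$ and $v_T$ as unit vectors $v$ and $v'$ of $H^\lambda$. We have
\[
\langle\sigma v,v'\rangle=\sum_{C,C'}\one\{\sigma C=C'\}\langle\sigma v_C,v'_{C'}\rangle .
\]
The event $\sigma C=C'$ has probability $\binom nm^{-1}$. Conditionally on it, $\sigma$ is uniform on a coset of the stabilizer of $C$. By Schur orthogonality, the conditional second moment of $\langle\sigma v_C,v'_{C'}\rangle$ is $\|v_C\|^2\|v'_{C'}\|^2/d_{\lambda^*}$. Using \eqref{dim} and \eqref{claim}, we conclude that
\[
\|e_{T,R}\|_1=d_\lambda\,\E|\langle\sigma v,v'\rangle|\le\frac{d_\lambda\,|v|_*|v'|_*}{\binom nm\sqrt{d_{\lambda^*}}}\le16^m\sqrt{d_{\lambda^*}} .\qedhere
\]
\end{proof}

There are at most $2^m$ partitions of $m$, and each has dimension at most $\sqrt{m!}$. So for every set $A$ of size $m$,
\begin{equation}\label{sumA}
\sum_{T:\,A(T)=A}\|e_T\|_1\le16^m\sum_{\mu\vdash m}d_\mu^{3/2}\le32^m(m!)^{3/4}.
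\end{equation}

\section{Bounding the eigenvalues}\label{bound}

\emph{In Sections \ref{bound}--\ref{main} we fix $B\ge1$, assume $Z(t)\le B$, and take $n$ large. All estimates are uniform in the weights and in $t$. They may depend on $B$ and on the other parameters that are declared fixed.}

By concavity, for $0\le x\le1$,
\begin{equation}\label{holder}
\sum_{j=2}^nu_j^{1-x}\le n^xZ(t)^{1-x}\le Bn^x .
\end{equation}
The weights may be very irregular, but the bound on $Z(t)$ forces their tail sums to be large.

\begin{lemma}\label{L-W}
We have $t\ge\frac13n\log n$, and $e^{-tW_k}\le2B\,k^{-(1-k/n)}$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
From \eqref{theta},
\begin{equation}\label{trace}
\sum_{j=2}^n\theta_j=2\sum_{j=2}^n(j-1)w_j\le2 .
\end{equation}
Jensen's inequality gives $B\ge(n-1)e^{-2t/(n-1)}$, and the first assertion follows.

The second is trivial for $k=n$. Let $k<n$ and $y=1-k/n$. Summing the identity $\frac{W_{l-1}}{l-1}-\frac{W_l}{l}=\frac{\theta_l}{l(l-1)}$ over $l>k$, we get
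\[
\frac{W_k}{y}=\sum_{l>k}\frac{k}{y\,l(l-1)}\,\theta_l .
\]
The coefficients on the right sum to one, and each is at most $1/(yk)$. By Jensen's inequality, $e^{-tW_k/y}\le B/(yk)$. We raise this to the power $y$ and use $y^{-y}\le2$.
\end{proof}

We deduce one estimate for low levels and one for high levels.

\begin{lemma}\label{L-low}
Let $2\le 2m\le k\le n$. Put $\hat u_j=e^{-tW_k}$ for $2\le j\le k$, and $\hat u_j=u_j^{1-2m/k}$ for $j>k$. Then $u_j\le\hat u_j$, every $T$ of level at most $m$ satisfies $e^{-t\Theta_T}\le\hat u_{A(T)}$, and
\[
\sum_{j=2}^n\hat u_j\le2Bn^{k/n}+Bn^{2m/k}.
\]
\end{lemma}

\begin{proof}
For $j\le k$, both $\theta_j$ and $W_j+r_jw_j$ are at least $W_k$. For $j>k$, both are at least $(1-2m/k)\theta_j$. This proves the first two assertions, by \eqref{Theta}. The last follows from Lemma \ref{L-W} and \eqref{holder}.
\end{proof}

\begin{lemma}\label{L-high}
Fix $x\in(0,1)$. If $m(T)\ge xn$, then $e^{-t\Theta_T}\le n^{-x^2n/5}$.
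\end{lemma}

\begin{proof}
Let $k=\lceil(1-x/2)n\rceil$. At least $xn/2$ elements of $A(T)$ are at most $k$, so \eqref{Theta} gives $\Theta_T\ge\frac{xn}2W_k$. By Lemma \ref{L-W}, $tW_k\ge(\frac x2-o(1))\log n$.
\end{proof}

\section{The upper bound}\label{upper}

Let $\Pi_{\le M}$ be the sum of the $e_T$ over the tableaux of level at most $M$. Set
\[
b_0=1,\qquad b_m=\frac{(192\,B\,m^{1/25})^m}{(m!)^{1/4}}\quad(m\ge1).
\]
Since $m!\ge(m/e)^m$, the series $\sum_mb_m$ converges. The goal of this section is the following bound.

\begin{proposition}\label{P-tail}
For each fixed $M\geq 0$, we have $\|P^t-P^t\Pi_{\le M}\|_1\le\sum_{m>M}b_m+o(1)$.
\end{proposition}

Let $\varepsilon=10^{-4}$. We sort the tableaux into three zones:
\begin{align*}
Zone_1&=\{T:m(T)\le\varepsilon n\},\\
Zone_2&=\{T:m(T')\le\varepsilon n\},\\
Zone_3&=\{T:m(T)>\varepsilon n,\ m(T')>\varepsilon n\}.
\end{align*}
They are disjoint because $m(T)+m(T')\ge n-1$. Let $\Pi^{(i)}=\sum_{T\in Zone_i}e_T$. The first two zones are handled by the triangle inequality.

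\begin{lemma}\label{L-zones}
We have $\|P^t\Pi^{(1)}\|_1=O(1)$ and $\|P^t\Pi^{(2)}\|_1=o(1)$. For each fixed $M$,
\[
\|P^t(\Pi^{(1)}-\Pi_{\le M})\|_1\le\sum_{m>M}b_m+o(1).
\]
\end{lemma}

\begin{proof}
Let $1\le m\le\varepsilon n$ and $x=\sqrt{m/n}\le1/100$. Lemma \ref{L-low} with $k=\lceil\sqrt{mn}\,\rceil$ gives $\sum_j\hat u_j\le3Bn^{2x}$. If $m\le\sqrt n$, then $n^{2x}\le2$. If $m>\sqrt n$, then $n^{2x}\le m^{4x}\le m^{1/25}$. In both cases $\sum_j\hat u_j\le6Bm^{1/25}$, so \eqref{sumA} gives
\begin{equation}\label{levelm}
\sum_{T:\,m(T)=m}e^{-t\Theta_T}\|e_T\|_1\le\frac{(6Bm^{1/25})^m}{m!}\,32^m(m!)^{3/4}=b_m .
\end{equation}
For $m=0$ the left side equals $b_0$.

If $T\in Zone_1$, then $m(T')\ge n/2$. By Lemma \ref{L-high} and \eqref{sumA},
\begin{equation}\label{transp}
\sum_{T\in Zone_1}e^{-t\Theta_{T'}}\|e_T\|_1\le n^{-n/20}\sum_{m\le\varepsilon n}\binom nm32^mm!\le n^{-n/20}\cdot n(32n)^{\varepsilon n}=o(1).
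\end{equation}
The two assertions about $\Pi^{(1)}$ follow from \eqref{neg}, \eqref{levelm} and \eqref{transp}. Transposition exchanges the first two zones and preserves $\|e_T\|_1$. So the same three inequalities give
\[
\|P^t\Pi^{(2)}\|_1\le o(1)+e^{-2pt}\sum_{m\ge0}b_m .
\]
Finally, $e^{-2pt}\le n^{-2/3}$ by Lemma \ref{L-W}, since $p\ge1/n$.
\end{proof}

In $Zone_3$, Lemma \ref{L-high} gains a factor $n^{-\varepsilon^2n/5}$, which is far too little to compensate for $\sqrt{n!}$. We show that after a fraction $O(1/\log n)$ of the steps there is much less to compensate for. The weight $2^{\cyc}$ used in the proof is familiar from T\'oth's representation of the Heisenberg ferromagnet \cite{Toth}.

\begin{lemma}\label{L-burn}
Fix $\eta\in(0,1/4)$, let $K=10/\eta$, and let $s$ be the smallest odd integer with $s\ge Kt/\log n$. Then $P^s=g+\bar g$, where $g$ and $\bar g$ are nonnegative,
\[
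n!\,\|g\|_\infty\le n^{3\eta n}\qquad\text{and}\qquad\|\bar g\|_1=o(1).
\]
\end{lemma}

\begin{proof}
We first cap the large weights. Put $W'_j=\min\{W_j,(\log n)/t\}$ and $w'_j=W'_{j-1}-W'_j$. Then $0\le w'_j\le w_j$ and $W'_j=\sum_{l>j}w'_l$. Let
\[
q=\sum_j(j-1)w'_j\in(0,1),\qquad P_1=\frac1q\sum_jw'_jJ_j .
\]
Then $P=qP_1+(1-q)P_2$, where $P_1$ and $P_2$ are commuting probability measures. The shuffle with weights $w'$ is $P'=qP_1+(1-q)\id$. If $N$ is binomial with parameters $s$ and $q$, then $P^s=\E[P_1^NP_2^{s-N}]$ and $(P')^s=\E[P_1^N]$.

Let $\mathcal G=\{\sigma:\cyc(\sigma)\le\eta n\}$, and let $P_1^N|_{\mathcal G}$ be the restriction of the measure $P_1^N$ to $\mathcal G$. Define
\[
g=\E\big[(P_1^N|_{\mathcal G})\,P_2^{s-N}\big],\qquad \bar g=P^s-g .
\]
Both are nonnegative. Also $\|\bar g\|_1=(P')^s(\mathcal G^c)$ and $\|g\|_\infty\le\E\max_{\sigma\in\mathcal G}P_1^N(\sigma)$.

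\emph{The bound on $\bar g$.} Since $s$ is odd, $(1-x)^s\le e^{-sx}$ for all real $x$. A tableau with at most two rows is determined by $A(T)$. Lemma \ref{L-rep}(iv), together with \eqref{Theta} for the weights $w'$, therefore gives
\[
\sum_\sigma(P')^s(\sigma)\,2^{\cyc(\sigma)}\le(n+1)\prod_{j=2}^n\big(1+e^{-sW'_j}\big)\le(n+1)\exp\Big(\sum_{j=2}^ne^{-sW'_j}\Big).
\]
For $j\ge\sqrt n$, Lemma \ref{L-W} shows that $tW'_j\ge\frac12(1-j/n)\log n-\log(2B)$. Hence $e^{-sW'_j}\le2e^{-K(1-j/n)/2}$ for these $j$, and
\[
\sum_{j=2}^ne^{-sW'_j}\le\sqrt n+2+\frac{4n}K\le\frac{\eta n}2 .
\]
By Markov's inequality, $\|\bar g\|_1\le(n+1)e^{\eta n/2}\,2^{-\eta n}=o(1)$.

\emph{The bound on $g$.} Let $h=\lceil1/\eta\rceil$, and let $\Psi(\sigma)$ be the sum of $(1-|C|/h)_+$ over the cycles $C$ of $\sigma$. Then $\Psi(\id)\ge(1-\eta)n$, while $\Psi\le\eta n$ on $\mathcal G$. Multiplication by a transposition either merges two cycles or splits one. A merge does not increase $\Psi$. A split increases $\Psi$ by at most one, and increases it only if one of the two pieces is shorter than $h$. Call such a split \emph{short}.

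The transposition $(i\,j)$ produces a short split of $\sigma$ only if $i=\sigma^{\pm r}(j)$ for some $1\le r<h$. So, from any state, a step of $P_1$ is a short split with probability at most $2hW'_1/q$.

Since $P_1$ is symmetric, $P_1^N(\sigma)$ is the probability that the $P_1$--walk started at $\sigma$ is at $\id$ after $N$ steps. For $\sigma\in\mathcal G$ this requires at least $\ell=\lceil(1-2\eta)n\rceil$ short splits. We take a union bound over the times of $\ell$ such splits, and use $\E\binom N\ell=\binom s\ell q^\ell$ and $sW'_1\le\log n$. This gives
\[
\|g\|_\infty\le\E\binom N\ell\Big(\frac{2hW'_1}{q}\Big)^\ell\le\frac{(2h\log n)^\ell}{\ell!}.
\]
Thus $n!\,\|g\|_\infty\le n^{2\eta n}(2h\log n)^n\le n^{3\eta n}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P-tail}]
By Lemma \ref{L-zones}, it remains to show that $\|P^t\Pi^{(3)}\|_1=o(1)$. Apply Lemma \ref{L-burn} with $\eta=\varepsilon^2/10$, and put $t_0=t-s$. Since $s/t\le(K+1)/\log n$, inequality \eqref{holder} gives $Z(t_0)\le e^{K+1}B$. So Lemmas \ref{L-high} and \ref{L-zones} apply at time $t_0$, with this constant in place of $B$. Write
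\[
P^t\Pi^{(3)}=g\,P^{t_0}\Pi^{(3)}+\bar g\,\big(P^{t_0}-P^{t_0}\Pi^{(1)}-P^{t_0}\Pi^{(2)}\big).
\]
The second term has $\ell_1$ norm $o(1)\cdot O(1)$. On $Zone_3$ we have $|\eig(T)|^{t_0}\le2n^{-\varepsilon^2n/5}$, by \eqref{neg} and Lemma \ref{L-high}. By \eqref{l2}, the first term has $\ell_1$ norm at most
\[
n^{3\eta n/2}\cdot2n^{-\varepsilon^2n/5}=2n^{-\varepsilon^2n/20}=o(1).\qedhere
\]
\end{proof}

\section{The main term}\label{main}

In this section we fix $M\ge1$ and evaluate $P^t\Pi_{\le M}$. Put
\[
n_0=\frac n{\log^2n},\qquad I=\{j\in[n]:j>n_0\},\qquad \Pi_A=\sum_{T:\,A(T)=A}e_T,
\]
and let $\mathcal A$ be the family of subsets of $I$ with at most $M$ elements. We first replace the eigenvalues by products.

\begin{lemma}\label{L-prod}
We have $\sum_{2\le j\le n_0}u_j=o(1)$ and $\big\|P^t\Pi_{\le M}-\sum_{A\in\mathcal A}u_A\Pi_A\big\|_1=o(1)$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{L-low} with $m=M$ and $k=\lceil n/\log n\rceil$. Then $\sum_j\hat u_j=O(1)$, and Lemma \ref{L-W} gives $\hat u_j=O(\log n/n)$ for $j\le k$. Hence $\sum_{2\le j\le n_0}\hat u_j=O(1/\log n)$, which proves the first assertion. It also shows that the sum of $\hat u_A$ over the sets $A\not\subseteq I$ of size at most $M$ is $o(1)$. By \eqref{neg}, \eqref{sumA} and \eqref{transp}, the tableaux with $A(T)\not\subseteq I$ contribute $o(1)$ to $P^t\Pi_{\le M}$ in $\ell_1$.

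Now let $A(T)=A\in\mathcal A$ and $x=\sum_{j\in A}\theta_j$, so that $u_A=e^{-tx}$. By \eqref{Theta},
\[
(1-2M/n_0)\,x\le\Theta_T\le x .
\]
If $tx\le\log^2n$, then $t|\Theta_T-x|$ and $t\Theta_T^2$ are both $O(\log^4n/n)$, and so $\eig(T)^t=(1+o(1))u_A$. If $tx>\log^2n$, then $u_A$ and $|\eig(T)|^t$ are both $O(e^{-\frac12\log^2n})$, by \eqref{neg} and Lemma \ref{L-high}. The lemma follows from \eqref{sumA}, because $\sum_Au_A\le e^B$ and $|\mathcal A|=O(n^M)$.
\end{proof}

Next we approximate the projections by products. Let $\delta_1,\dots,\delta_n$ be the standard basis of $\R^n$, with $\sigma\delta_i=\delta_{\sigma(i)}$. For $j\ge2$ define
\[
\psi_j=\delta_j-\frac1{j-1}\sum_{i<j}\delta_i,\qquad F_j(\sigma)=n\langle\sigma\psi_j,\psi_j\rangle .
\]

\begin{lemma}\label{L-proj}
Uniformly in $A\in\mathcal A$, we have $\E|n!\,\Pi_A(\sigma)-F_A(\sigma)|=o(1)$.
\end{lemma}

\begin{proof}
The case $A=\emptyset$ is trivial. Let $A=\{j_1<\dots<j_m\}$, and set
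\[
Q=\prod_{i=1}^m\frac{j_i-i-J_{j_i}}{j_i-1}.
\]
The factors commute, so $Q(\sigma^{-1})=Q(\sigma)$. In $(\R^n)^{\otimes m}$, viewed as the space of functions on $[n]^m$, consider the vectors
\[
\delta=\delta_{j_1}\otimes\dots\otimes\delta_{j_m},\qquad\psi=\psi_{j_1}\otimes\dots\otimes\psi_{j_m},\qquad\varphi=Q\delta .
\]
We compare both sides of the lemma with $QU_AQ$.

\emph{Step 1: $\Pi_AQU_A=QU_A$.} Suppose that $e_TU_A\ne0$ and $A(T)\ne A$. Let $j\le n$, and let $U'$ be the uniform measure on the permutations of $[j]\setminus A$. Since $e_TU_A=e_Te_{T^{(j)}}U'U_A$, we have $e_{T^{(j)}}U'\ne0$. Lemma \ref{L-rep}(ii), applied in $S_j$, gives $|A(T)\cap[j]|\le|A\cap[j]|$. This holds for every $j$, so the smallest element of the symmetric difference of $A$ and $A(T)$ is some $j_i\in A$. That entry lies in the first row of $T$, and exactly $i-1$ smaller entries lie below the first row. Hence $c_T(j_i)=j_i-i$ and $e_TQ=0$. As $Q$ commutes with $e_T$, we have shown that $e_TQU_A=0$ whenever $A(T)\ne A$.

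\emph{Step 2: $\|\varphi-\psi\|_1=o(1)$ and $\|\varphi-\delta\|_2=o(1)$.} Up to an error $O(1/n_0)$ in $\ell_1$, the element $Q$ equals
\[
\sum_{D\subseteq A}(-1)^{|D|}\prod_{j\in D}\frac{J_j}{j-1}.
\]
The product indexed by $D$ is the law of a product of transpositions $(x_j\,j)$, $j\in D$, where the $x_j$ are independent and uniform in $[j-1]$. With probability $1-O(1/n_0)$ the $x_j$ are distinct and lie outside $A$. In that case the product acts on the tuple $(j_1,\dots,j_m)$ by replacing each $j\in D$ by $x_j$. Comparing with the expansion of $\psi$, we get $\|\varphi-\psi\|_1=O(1/n_0)$. The second estimate follows because $\|\psi_j-\delta_j\|_2=(j-1)^{-1/2}$.

\emph{Step 3: $\|QU_AQ-\Pi_A\|_1=o(1)$.} For $y\in\R[S_n]$ we have $(yU_A)(\sigma)=\langle y\delta,\sigma\delta\rangle/(n-m)!$. Therefore
\[
n!\,\|QU_A-U_A\|_2^2=(n)_m\|\varphi-\delta\|_2^2=o(n^m).
\]
Let $\lambda$ have level $m$, and write $\mathsf P$, $\mathsf U$, $\mathsf Y$ for the images of $\Pi_A$, $U_A$, $QU_A$ under $\rho_\lambda$. By \eqref{planch} and \eqref{dim}, $\|\mathsf Y-\mathsf U\|_{HS}=o(1)$. Step 1 gives $\mathsf{PY}=\mathsf Y$, so $\|\mathsf{PU}-\mathsf U\|_{HS}=o(1)$. The orthogonal projection $\mathsf U$ has rank $d_{\lambda^*}=O(1)$, and the orthogonal projection $\mathsf P$ has rank at most $d_{\lambda^*}$. Hence
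\[
\|\mathsf P-\mathsf U\|_{HS}^2=\operatorname{rank}\mathsf P+\operatorname{rank}\mathsf U-2\|\mathsf{PU}\|_{HS}^2=o(1).
\]
It follows that $\rho_\lambda(QU_AQ-\Pi_A)=\mathsf Y\mathsf Y^{\top}-\mathsf P$ has norm $o(1)$. By Step 1 and its transpose, $QU_AQ-\Pi_A$ is a linear combination of the $O(1)$ matrix units $e_{T,R}$ with $A(T)=A(R)=A$. We have just shown that the coefficients are $o(1)$, so Lemma \ref{L-l1} completes this step.

\emph{Step 4: the density of $QU_AQ$.} Since $n!\,U_A(\sigma)=(n)_m\langle\sigma\delta,\delta\rangle$ and $Q$ is symmetric,
\[
n!\,(QU_AQ)(\sigma)=(n)_m\langle\sigma\varphi,\varphi\rangle,\qquad\text{while}\qquad F_A(\sigma)=n^m\langle\sigma\psi,\psi\rangle .
\]
We split these inner products over the orbits of $S_n$ on $[n]^m$. An orbit corresponds to a partition of the $m$ coordinates into $r$ blocks of equal entries. For $y$ and $z$ supported on such an orbit,
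\begin{equation}\label{orbit}
\E|\langle\sigma y,z\rangle|\le\frac{\|y\|_1\|z\|_1}{(n)_r}.
\end{equation}
The vector $\varphi$ is supported on the orbit with $r=m$. By \eqref{orbit}, Step 2 and $\|\psi\|_1=2^m$, the contributions of this orbit to the two densities differ by $o(1)$ in mean.

Now let $r<m$. If $j<j'$ lie in $A$, then $|\psi_{j'}|\le1/n_0$ on the support of $\psi_j$. Applying this within each block, we see that the restriction of $\psi$ to the orbit has $\ell_1$ norm $O(n_0^{-(m-r)})$. By \eqref{orbit}, the orbit contributes $O((n/n_0^2)^{m-r})=o(1)$ to $F_A$ in mean. Together with Step 3, this proves the lemma.
\end{proof}

Let $G_j(\sigma)=n\one\{\sigma(j)=j\}-1$. An individual $F_j$ need not be close to $G_j$, but the differences cancel in the weighted sum.

\begin{lemma}\label{L-cancel}
We have $\E\big|\sum_{A\in\mathcal A}u_A(F_A-G_A)\big|=o(1)$.
\end{lemma}

\begin{proof}
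Expanding the inner product gives $F_j=G_j+\xi_j$, where $\xi_j=(1-X_j)+(1-Y_j)+(L_j-1)$ and
\[
X_j=\frac{n\one\{\sigma(j)<j\}}{j-1},\qquad Y_j=\frac{n\one\{\sigma^{-1}(j)<j\}}{j-1},\qquad L_j=\frac{n\,|\sigma([j-1])\cap[j-1]|}{(j-1)^2}.
\]
Thus
\[
\sum_{A\in\mathcal A}u_A(F_A-G_A)=\sum_{C\in\mathcal A}u_CG_C\sum_{r=1}^{M-|C|}\Xi_{C,r},\qquad\text{where}\quad \Xi_{C,r}=\sum_{\substack{R\subseteq I\setminus C\\|R|=r}}u_R\,\xi_R .
\]
We have $\sum_Cu_C\le e^B$ and
\begin{equation}\label{G}
|G_C(\sigma)|\le\sum_{D\subseteq C}\frac{n^{|D|}}{(n)_{|D|}}\,n!\,U_D(\sigma).
\end{equation}
So it is enough to prove that $\E_D[\Xi_{C,r}^2]=o(1)$, uniformly in $D\subseteq C\in\mathcal A$ and $1\le r\le M$, where $\E_D$ denotes expectation under $U_D$.

For $j\in I$, the variables $X_j$, $Y_j$ and $L_j$ are $O(\log^2n)$. Under $U_D$, the size of $\sigma([j-1])\cap[j-1]$ is a bounded constant plus a hypergeometric variable. The latter has mean $(j-1)^2/n+O(1)$, and its variance is at most its mean. Hence $\E_D|L_j-1|=O(\sqrt n/n_0)$.

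Take at most $2M$ indices $j$ outside $D$, and reveal the values $\sigma(j)$ and then the values $\sigma^{-1}(j)$ one at a time. This couples them with independent uniform elements of $[n]$, with failure probability $O(1/n)$. For independent uniform values, the variables $(1-X_j)+(1-Y_j)$ are independent and centered, with variance $2(n-j+1)/(j-1)$. All the factors involved are $O(\log^2n)$, so for $r$--subsets $R,R'$ of $I\setminus C$ we get
\[
\E_D[\xi_R\,\xi_{R'}]=\one\{R=R'\}\prod_{j\in R}\frac{2(n-j+1)}{j-1}+O(n^{-1/3}).
\]
Summing over $R$ and $R'$,
\[
\E_D[\Xi_{C,r}^2]\le\Big(2B\max_{j\in I}\frac{n-j+1}{j-1}\,u_j\Big)^r+O(n^{-1/3}).
\]
Let $j\in I$ and $y=1-j/n$. By Lemma \ref{L-W}, $u_j\le e^{-tW_j}\le2Bn^{-y/2}$. If $j\le n/2$, the term in the maximum is $O(n^{-1/4}\log^2n)$. If $j>n/2$, it is $O\big((y+\frac1n)n^{-y/2}\big)=O(1/\log n)$. So the maximum tends to zero.
\end{proof}

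\begin{proof}[Proof of Theorem \ref{T-law}]
Define
\[
f(\sigma)=\prod_{j=2}^n\big(1-u_j+nu_j\one\{\sigma(j)=j\}\big)=\sum_{A\subseteq\{2,\dots,n\}}u_AG_A(\sigma).
\]
Since $(n)_m\ge(n/e)^m$, inequality \eqref{G}, which holds for every set $C$, gives $\E|G_A|\le4^{|A|}$. So the sets with $|A|>M$ contribute at most $\sum_{m>M}(4B)^m/m!$ to $f$ in mean. By the first assertion of Lemma \ref{L-prod}, the other sets outside $\mathcal A$ contribute $o(1)$. Combining this with Proposition \ref{P-tail} and Lemmas \ref{L-prod}, \ref{L-proj} and \ref{L-cancel}, we obtain
\[
\E|n!\,P^t(\sigma)-f(\sigma)|\le\sum_{m>M}\Big(b_m+\frac{(4B)^m}{m!}\Big)+o(1).
\]
As $M$ is arbitrary,
\begin{equation}\label{density}
\E|n!\,P^t(\sigma)-f(\sigma)|=o(1).
\end{equation}
Let $\pi$ be the law of the random set in the definition of $\nu_t$, so that $\pi(C)\le u_C$. Then
\[
\nu_t=\sum_C\pi(C)\,U_C,\qquad \frac f{n!}=\sum_C\pi(C)\frac{n^{|C|}}{(n)_{|C|}}\,U_C .
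\]
Hence $\|f/n!-\nu_t\|_1\le\sum_{m<n}\frac{B^m}{m!}\big(\frac{n^m}{(n)_m}-1\big)$. The $m$-th term is at most $(eB)^m/m!$ and tends to zero, so the sum tends to zero by dominated convergence.
\end{proof}

\section{The lower bound}\label{lower}

It remains to treat the times at which $Z(t)$ is large. We begin with the product measures.

\begin{lemma}\label{L-ber}
For all $n\ge2$ and $t\ge0$,
\[
\max\Big\{1-\frac{12}{Z(t)},\ \Big(1-\frac1n\Big)e^{-\gamma t}\Big\}\le\widetilde d(t)\le Z(t).
\]
\end{lemma}

\begin{proof}
The $j$-th marginals are at distance $(1-\frac1n)u_j$. The distance between the products lies between the maximum and the sum of these numbers.

Under the first product measure, the number of ones has mean at least $Z(t)/2$ and variance at most its mean. By Chebyshev's inequality, it is at most $Z(t)/4$ with probability at most $8/Z(t)$. Under the second, its mean is at most one, so it exceeds $Z(t)/4$ with probability at most $4/Z(t)$.
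\end{proof}

Let $\beta_1,\dots,\beta_n$ be independent $\Ber(1/n)$ variables. Writing the distance in terms of the likelihood ratio gives
\begin{equation}\label{ratio}
\widetilde d(t)=\E\Big(1-\prod_{j=2}^n(1-u_j+nu_j\beta_j)\Big)_+ .
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-dist}]
Fix $B\ge1$, and first suppose that $Z(t)\le e^2B$. By \eqref{density},
\[
d(t)=\E\big(1-n!\,P^t(\sigma)\big)_+=\E\big(1-f(\sigma)\big)_++o(1).
\]
The set of fixed points of a uniform permutation and the set $\{j:\beta_j=1\}$ are both uniform given their sizes, and both sizes converge in law to $\Poiss(1)$. So the two sets are at total variation distance $o(1)$. The function $(1-f)_+$ takes values in $[0,1]$ and depends only on the set of fixed points. By \eqref{ratio}, $d(t)=\widetilde d(t)+o(1)$ uniformly in this range.

Now suppose that $Z(t)>e^2B$, and let $t_1\ge t$ be the last integer with $Z(t_1)>B$. By \eqref{trace} each $\theta_j$ is at most $2$, so $Z(t_1)\le e^2B$. Since $d$ is nonincreasing, the first case and Lemma \ref{L-ber} give
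\[
d(t)\ge d(t_1)\ge1-\frac{12}B-o(1).
\]
Also $\widetilde d(t)\ge1-12/B$. So the supremum in the theorem is at most $12/B+o(1)$, and $B$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-cutoff}]
For $s\ge0$ we have $Z(t+s)\le e^{-\gamma s}Z(t)$. By Theorem \ref{T-dist} and Lemma \ref{L-ber}, for each $c>0$,
\begin{equation}\label{window}
\begin{aligned}
d(t)&\le e^{-c}+o(1)&&\text{if }t\ge t_*+c/\gamma,\\
d(t)&\ge1-12e^{-c}-o(1)&&\text{if }0\le t\le t_*-c/\gamma .
\end{aligned}
\end{equation}
By \eqref{trace}, $\gamma\le2/(n-1)$, so rounding has no effect on the scale $1/\gamma$. Taking $c=3$ shows that $\gamma\,|\tmix-t_*|\le3+o(1)$. Thus the last two conditions of the theorem are equivalent. If they hold, then $1/\gamma=o(t_*)$, and \eqref{window} gives cutoff and the two stated limits. If they fail, then $\gamma\,\tmix\le C$ along a subsequence, for some constant $C$. Along it, Theorem \ref{T-dist} and Lemma \ref{L-ber} give $d(2\tmix)\ge e^{-2C}-o(1)$, so there is no cutoff.
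\end{proof}

\begin{example}
Cutoff can fail within the family $P_E$. Take $E=[n]\setminus\{n-1\}$. Then $\theta_{n-1}=w_n$, and all other $\theta_j$ are at least $(n-1)w_n$. By Theorem \ref{T-dist} and Lemma \ref{L-ber}, $d(x/w_n)\to e^{-x}$ for every $x>0$.
\end{example}

\section{The limit profile}\label{lp}

Both applications follow from one limit theorem.

\begin{lemma}\label{L-profile}
Choose weights and an integer time $t$ for each $n$. Suppose that $\max_ju_j\to0$, that $Z(t)\to z<\infty$, and that the empirical distribution of $nu_2,\dots,nu_n$ converges weakly to a probability measure $\omega$. Then
\[
d(t)\to\E\Big(1-e^{-z}\prod_{i=1}^N(1+Y_i)\Big)_+,
\]
where $N\sim\Poiss(1)$ and $Y_1,Y_2,\ldots\sim\omega$ are independent. If $\omega$ is the point mass at $0$, the limit is $1-e^{-z}$.
\end{lemma}

\begin{proof}
The product in \eqref{ratio} equals
\[
\prod_{j=2}^n(1-u_j)\prod_{j\ge2:\,\beta_j=1}\Big(1+\frac{nu_j}{1-u_j}\Big).
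\]
The first factor tends to $e^{-z}$. The number of indices in the second converges in law to $N$, and given their number they form a uniform subset of $\{2,\dots,n\}$. So the second factor converges in law to $\prod_{i\le N}(1+Y_i)$. The function $x\mapsto(1-x)_+$ is bounded and continuous on $[0,\infty)$, and the result follows from Theorem \ref{T-dist}.
\end{proof}

We will also use the identity
\begin{equation}\label{poisson}
\dtv\big(\Poiss(y(1+x)),\Poiss(y)\big)=\E\big(1-e^{-xy}(1+x)^{N'}\big)_+,\qquad N'\sim\Poiss(y).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T-star}]
The $k$--star shuffle has $w_j=1/(k\tau)$ for $j>n-k$, and $w_j=0$ otherwise. Therefore
\[
\theta_j=\frac1\tau\quad(j\le n-k),\qquad\theta_j=\frac n{k\tau}\quad(j>n-k).
\]
In both parts $t/\tau\to\infty$, so $\max_ju_j\to0$.

(i) For $j\le n-k$ we have $nu_j\to e^{-c}$. For $j>n-k$ we have $nu_j=n\exp(-\frac nk(\log n+c+o(1)))\to0$, because $\alpha<1$. So Lemma \ref{L-profile} applies with $z=(1-\alpha)e^{-c}$, and $\omega$ has mass $1-\alpha$ at $e^{-c}$ and mass $\alpha$ at $0$. The number of $i\le N$ with $Y_i\ne0$ is $\Poiss(1-\alpha)$. We conclude by \eqref{poisson}.

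(ii) The indices $j\le n-k$ form a vanishing fraction of all indices, and they contribute $(n-k)e^{-s_n-c}+o(1)\to a$ to $Z(t)$. For $j>n-k$,
\[
nu_j=\exp\Big(-\frac nk\Big(s_n-\frac kn\log n+c+o(1)\Big)\Big)\to b .
\]
So Lemma \ref{L-profile} applies with $z=a+b$, and $\omega$ is the point mass at $b$.
\end{proof}

\begin{remark}\label{R-compare}
We now justify the comparison with \cite{AN} made in the introduction. Let $0<\alpha<1$ and $z=(1-\alpha)e^{-c}$. The term $N'=0$ in \eqref{poisson} shows that the profile in Theorem \ref{T-star}(i) is at least $e^{\alpha-1}(1-e^{-z})$, which is asymptotic to $e^{\alpha-1}z$ as $c\to\infty$. The conjectured profile $\dtv(\Poiss(1+z),\Poiss(1))$ is asymptotic to $e^{-1}z$. So the two differ for all large $c$.

Next let $k/n\to1$ and $\frac{n-k}n\log n\to\beta\in[0,\infty]$, and take the time $\tau(\log n+c)$ used in \cite{AN}. The indices $j\le n-k$ contribute $o(1)$ to $Z(t)$, and the others satisfy $nu_j\to e^{-c-\beta}$. By Lemma \ref{L-profile},
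\[
d\big(\tau(\log n+c)\big)\to\dtv\big(\Poiss(1+e^{-c-\beta}),\Poiss(1)\big).
\]
This agrees with \cite[Theorem 1.4]{AN} exactly when $\beta=0$. If $\beta=\infty$, the limit is zero for every $c$, so the deck has already mixed before the window of \cite[Theorem 1.3]{AN} begins.
\end{remark}

\begin{proof}[Proof of Theorem \ref{T-one}]
Here $w_j=j^{\kappa-1}/N_\kappa$ and $p=N_{\kappa-1}/N_\kappa\ge1/n$. In each case we check that Lemma \ref{L-profile} applies with $\omega$ equal to the point mass at $0$.

\emph{Case 1: $\kappa<1$.} From $\theta_j-\theta_{j-1}=(j-1)(w_j-w_{j-1})$ we see that $\theta_j$ decreases to $\theta_n=n^\kappa/N_\kappa$, and that
\[
\frac{\theta_{n-r}}{\theta_n}=1+(1-\kappa+o(1))\frac rn\qquad\text{uniformly for }0\le r\le\frac n{\sqrt{\log n}} .
\]
Let $s=t\theta_n=\log n-\log\log n+c+o(1)$, so that $\max_ju_j=e^{-s}\to0$. Summing a geometric series, we find that the indices $n-r$ above contribute
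\[
(1+o(1))\frac{ne^{-s}}{(1-\kappa)s}\to\frac{e^{-c}}{1-\kappa}
\]
to $Z(t)$. By monotonicity, the remaining $n-o(n)$ indices satisfy $nu_j\le\exp(-(1-\kappa-o(1))\sqrt{\log n})$. So $z=e^{-c}/(1-\kappa)$, and $\omega$ is as claimed.

\emph{Case 2: $\kappa>1$.} Put $\theta_1=N_{\kappa-1}/N_\kappa$. Then $\theta_j-\theta_1=(j^\kappa-\sum_{l\le j}l^{\kappa-1})/N_\kappa\ge0$, and so
\[
\frac{\theta_j}{\theta_1}=1+(\kappa-1+o(1))\Big(\frac jn\Big)^\kappa\qquad\text{uniformly for }j\ge\sqrt n .
\]
Let $s=t\theta_1=\log n-\frac1\kappa\log\log n+c+o(1)$. Every $u_j$ is at most $e^{-s}$, so the indices $j<\sqrt n$ contribute $o(1)$ to $Z(t)$. Comparing the sum with an integral,
\[
Z(t)=(1+o(1))\,ne^{-s}\int_0^\infty e^{-(\kappa-1)sx^\kappa}\,dx+o(1)\to\frac{\Gamma(1+1/\kappa)}{(\kappa-1)^{1/\kappa}}\,e^{-c}.
\]
For each fixed $x>0$ we have $nu_j\to0$ uniformly in $j\ge xn$, so $\omega$ is again the point mass at $0$.
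\end{proof}

\begin{thebibliography}{99}

\bibitem{Alon} G. Alon. Spectral comparison on Specht modules and mixing of the interchange process. arXiv:2610.22151, 2026.

\bibitem{AK} G. Alon and G. Kozma. Ordering the representations of $S_n$ using the interchange process. \emph{Canad. Math. Bull.} 56 (2013), 13--30.

\bibitem{AN} S. Arfaee and E. Nestoridi. Shuffling via sums of Jucys--Murphy elements. arXiv:2504.07918, 2025.

\bibitem{BCM} M. E. Bate, S. B. Connor and O. Matheau-Raven. Cutoff for a one-sided transposition shuffle. \emph{Ann. Appl. Probab.} 31 (2021), 1746--1773.

\bibitem{Dia} P. Diaconis. Applications of non-commutative Fourier analysis to probability problems. In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour XV--XVII}, Lecture Notes in Math. 1362, Springer, 1988.

\bibitem{DS} P. Diaconis and M. Shahshahani. Generating a random permutation with random transpositions. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981), 159--179.

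\bibitem{DiS} A. B. Dieker and F. V. Saliola. Spectral analysis of random-to-random Markov chains. \emph{Adv. Math.} 323 (2018), 427--485.

\bibitem{FH} W. Fulton and J. Harris. \emph{Representation Theory: A First Course}. Springer, 1991.

\bibitem{JN} Vanshika Jain and E. Nestoridi. Hitting-time mixing for the star transposition shuffle. arXiv:2608.13727, 2026.

\bibitem{JS} Vishesh Jain and M. Sawhney. Hitting time mixing for the random transposition walk. arXiv:2410.23944, 2024.

\bibitem{Nes} E. Nestoridi. Comparing limit profiles of reversible Markov chains. \emph{Electron. J. Probab.} 29 (2024).

\bibitem{OV} A. Okounkov and A. Vershik. A new approach to representation theory of symmetric groups. \emph{Selecta Math. (N.S.)} 2 (1996), 581--605.

\bibitem{Tey} L. Teyssier. Limit profile for random transpositions. \emph{Ann. Probab.} 48 (2020), 2323--2343.

\bibitem{Tey26} L. Teyssier. Cutoff profiles for conjugacy invariant random walks on symmetric groups. arXiv:2605.28770, 2026.

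\bibitem{Toth} B. T\'oth. Improved lower bound on the thermodynamic pressure of the spin $1/2$ Heisenberg ferromagnet. \emph{Lett. Math. Phys.} 28 (1993), 75--84.

\end{thebibliography}

\end{document}
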